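\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,cite,hyperref}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\Tr}{\,{\rm Tr}\,}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\Lag}{{\cal L}}
\newcommand{\NTC}{N_{\rm TC}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf The maximal width of heavy pions\\[3mm] decaying into Dark Matter}\\[1cm]
{\large\bf Abstract}
\end{center}
\begin{quote}
In a confining gauge theory with a $\theta$ term, a neutral techni-pion can decay into
lighter techni-pions, which can be Dark Matter. We determine how large this width can be
at leading order in the chiral expansion, for any number of flavours, quark masses,
$\eta'$ mass and $\theta$. The CP-violating couplings $C$ of the neutral mesons to a
Dark Matter pion of mass $m$ obey the sum rule $\sum C^2/M^2\le m^2/f^2$, and the
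two-meson width of a state of mass $M$ cannot exceed $M^3/(64\sqrt3\,\pi f^2)$.
Three flavours at $\theta=\pi$ attain both bounds. The model of Redi, Strumia, Tesi and
Vigiani reaches $88\%$ of the maximal width, more than 25 times the largest value that they
estimated for $\theta=1$. The sum rule also limits Dark Matter annihilations, and implies
that identical flavoured pions never attract at threshold.
\end{quote}

\tableofcontents

\section{Introduction}

A new confining gauge theory with vector-like quarks gives both unstable Nambu-Goldstone
bosons, coupled to the Standard Model (SM) through anomalies, and stable ones that can be
Dark Matter (DM). Its $\theta$ term connects the two through the analogue of the QCD decay
$\eta\to\pi\pi$~\cite{CDVW,PdR}.

Redi, Strumia, Tesi and Vigiani~\cite{RSTV} used this decay to give an invisible width to
the 750 GeV di-photon candidate and to set the DM abundance. For a resonance of mass $M$,
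DM of mass $m$ and $\theta\lesssim1$ they found $\Gamma\propto\theta^2m^4/(f^2M)$, below
a GeV. They reported that extra light flavours do not help, and concluded that the width is
small because CP violation fades when a quark becomes light.

The di-photon excess was not confirmed~\cite{LHC}, but the same vertex has remained in use.
It gives four-boson signals at colliders, studied at large $\theta$ in models with three and
five flavours~\cite{DM16,DKY}, and it enters DM freeze-out~\cite{DKY,KKS,ASY}.
Garc\'ia-Cely, Landini and Zapata showed that it can produce both the relic abundance and
velocity-dependent self-interactions~\cite{GLZ}. With Marsili they then computed the
three-flavour width at finite $\theta$~\cite{GLMZ}. These rates are obtained model by model,
in terms of quark masses and $\theta$. To our knowledge it has not been determined how large
they can be for given meson masses, or which theory makes them largest.

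We answer both questions for the leading-order chiral Lagrangian, with $M$ arbitrary and no
restriction on its parameters. There are three results.
\begin{itemize}
\item {\em Selection rule.} The coupling of three different neutral mass eigenstates
vanishes. Every two-body decay therefore gives a particle and its antiparticle.

\item {\em Sum rule.} Let $X$ be a real component of any flavoured meson, or the lightest
neutral meson. Its couplings $\frac12C_{cX}\,\eta_cX^2$ to the other neutral mesons satisfy
\begin{equation}\label{eq:main1}
\sum_c\frac{C_{cX}^2}{M_c^2}\le\frac{m_X^2}{f^2}\,.
\end{equation}

\item {\em Maximal width.} However many channels are open, the two-meson width of any meson
of mass $M$ satisfies
\begin{equation}\label{eq:main2}
\Gamma\le\frac{3M}{32\pi f^2}\,\max_X\left[m_X^2\sqrt{1-\frac{4m_X^2}{M^2}}\,\right]
\le\frac{M^3}{64\sqrt3\,\pi f^2}\,,
\end{equation}
where the maximum is over the open channels.
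\end{itemize}
None of the constants can be improved. The maximal width scales as $m^2$ rather than $m^4$,
so the small width found in~\cite{RSTV} is a feature of $\theta\lesssim1$ and not of the
models. We build on the known vacuum structure of these theories, due to Dashen, Witten,
Di~Vecchia and Veneziano~\cite{Dashen,WDV} and developed in~\cite{Smilga,Creutz,DRVY}.

Section~\ref{sec:theory} gives the spectrum and the couplings, and section~\ref{sec:max}
derives the bounds. Section~\ref{sec:models} presents the models that reach them.
Consequences for DM are in section~\ref{sec:DM} and conclusions in section~\ref{sec:end}.
Two appendices treat the vacuum and prove an elementary inequality.

\section{Confining theories with a vacuum angle}\label{sec:theory}

\subsection{Effective Lagrangian}

We consider an $\SU(\NTC)$ theory with $N\ge2$ flavours of masses $m_{{\cal Q}_i}>0$.
Its mesons, including the $\eta'$, are described by~\cite{WDV,PdR}
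\begin{equation}\label{eq:L}
\Lag=\frac{f^2}{4}\Tr\partial_\mu U\partial^\mu U^\dagger-V,\qquad
V=\frac{f^2}{2}\left[-{\rm Re}\Tr\chi U+\frac A2\,\bar\theta^2\right],\qquad
\bar\theta=\theta-\arg\det U .
\end{equation}
Here $U\in{\rm U}(N)$, $\chi={\rm diag}(2B_0m_{{\cal Q}_i})$, and the branch of $\arg$ is the
one that minimises $V$. The constant $A>0$ is called $a/\NTC$ in~\cite{RSTV}, and the
$\eta'$ decouples for $A\to\infty$. All our results are tree-level statements about
eq.~\eqref{eq:L}. At order $1/f^2$ the two-meson width is the whole hadronic width.
SM gauge interactions are added in section~\ref{sec:gauge}.

The vacuum is $\langle U\rangle={\rm diag}(e^{i\varphi_i})$, where the angles solve the
Dashen equations
\begin{equation}\label{eq:dashen}
\chi_i\sin\varphi_i=A\bar\theta\equiv\epsilon .
\end{equation}
If $\epsilon=0$ there are no cubic vertices. Otherwise, up to a CP transformation,
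$\epsilon>0$ and the global minimum satisfies (appendix~\ref{app:vac})
\begin{equation}\label{eq:budget}
\varphi_i>0,\qquad \sum_{i=1}^N\varphi_i+\frac\epsilon A=\theta\le\pi .
\end{equation}
This inequality is the only property of the vacuum needed for the bounds.

We set $U=\langle U\rangle e^{2i\Pi/f}$ with $\Pi_{ii}=x_i/\sqrt2$ and
$\Pi_{ij}=\pi_{ij}/\sqrt2$, so that the kinetic terms are canonical. Up to cubic order
\begin{equation}\label{eq:V}
V=\Tr\mu\Pi^2+A(\Tr\Pi)^2-\frac{2\epsilon}{3f}\Tr\Pi^3,\qquad
\mu_i\equiv\chi_i\cos\varphi_i=\epsilon\cot\varphi_i .
\end{equation}
We order the flavours so that $\mu_1\le\mu_2\le\dots$. By eq.~\eqref{eq:budget},
$\mu_i+\mu_j>0$ for $i\ne j$. Only $\mu_1$ can be negative, and we allow this case.

In the derivations we take $A$ finite and the $\mu_i$ distinct. The other cases follow by
continuity. Indeed, raising the $\mu_i$ slightly at fixed $\epsilon$ lowers the sum in
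eq.~\eqref{eq:budget}, which leaves room to split them and to make $A$ large but finite.

\subsection{Spectrum}

\subsubsection*{Flavoured mesons}
The $\pi_{ij}$ have $m_{ij}^2=(\mu_i+\mu_j)/2$. For three different flavours,
eq.~\eqref{eq:budget} gives
\begin{equation}\label{eq:e2}
\mu_i\mu_j+\mu_j\mu_k+\mu_k\mu_i=\epsilon^2\left[1+
\frac{\sin(\varphi_i+\varphi_j+\varphi_k)}{\sin\varphi_i\sin\varphi_j\sin\varphi_k}\right]>0 .
\end{equation}
Positivity of this combination is the familiar stability condition for three
flavours~\cite{Creutz}. Written in terms of $m_{ij},m_{jk},m_{ki}$, the left side is Heron's
expression for 16 times a squared area, so these masses obey the triangle inequality.
Flavour conservation requires the decay products of $\pi_{ij}$ to contain a chain
$\pi_{ik}\pi_{kl}\cdots\pi_{pj}$, which is then too heavy. Flavoured mesons therefore do not
decay into mesons.

\subsubsection*{Neutral mesons}
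The flavour-diagonal fields $x_i$ have the mass matrix
\begin{equation}
K_{ij}=\mu_i\delta_{ij}+A .
\end{equation}
We call its eigenstates $\eta_a$, with masses $M_a$ and orthonormal eigenvectors $u^a$.
The eigenvalue equation reads
\begin{equation}\label{eq:eigen}
(M_a^2-\mu_i)\,u_i^a=\kappa_a,\qquad \kappa_a\equiv A\sum_iu_i^a ,
\end{equation}
and we choose $\kappa_a>0$. The eigenvalues solve $\sum_i1/(M_a^2-\mu_i)=1/A$, so they
interlace:
\begin{equation}\label{eq:interlace}
\mu_1<M_1^2<\mu_2<M_2^2<\dots<\mu_N<M_N^2 .
\end{equation}
The trial vector $(1,-1,0,\dots)$ shows that $M_1<m_{12}$. Hence $\eta_1$ is the lightest
meson.

\subsection{CP-violating interactions}

The cubic terms that contain a neutral meson are
\begin{equation}
\Lag_{\rm cubic}\supset\frac{\epsilon}{3\sqrt2f}\sum_ix_i^3+
\frac{\epsilon}{\sqrt2f}\sum_{i<j}(x_i+x_j)|\pi_{ij}|^2 .
\end{equation}
The vertex $\eta_a\eta_b\eta_c$ is $(\sqrt2\epsilon/f)\sum_iu_i^au_i^bu_i^c$.
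Eq.~\eqref{eq:eigen} implies $(M_c^2-M_a^2)\,u_i^au_i^c=\kappa_cu_i^a-\kappa_au_i^c$.
Multiplying by $u_i^b$ and summing over $i$ we obtain
\begin{equation}\label{eq:selection}
\sum_iu_i^au_i^bu_i^c=\frac{\kappa_c\,\delta_{ab}}{M_c^2-M_a^2}\qquad(a,b\ne c).
\end{equation}
This is the selection rule. For example, the analogue of $\eta'\to\eta\pi^0$ vanishes at
this order for any amount of isospin breaking.

Let $X$ denote a real mass eigenstate: either an $\eta_a$ or one of the two real components
of a $\pi_{ij}$. The couplings $\frac12C_{cX}\eta_cX^2$ are
\begin{equation}\label{eq:C}
C_{c,ij}=\frac{\epsilon\,(u_i^c+u_j^c)}{\sqrt2f},\qquad
C_{c,a}=\frac{\sqrt2\,\epsilon\,\kappa_c}{f\,(M_c^2-M_a^2)}\quad(a\ne c).
\end{equation}
In terms of the reduced couplings $\rho_{cX}\equiv f^2C_{cX}^2/(M_c^2m_X^2)$, the width is
\begin{equation}\label{eq:width}
\Gamma(\eta_c)=\frac{M_c}{32\pi f^2}\sum_{X:\,2m_X<M_c}\rho_{cX}\,m_X^2\,\beta_X,\qquad
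\beta_X=\sqrt{1-\frac{4m_X^2}{M_c^2}}\,.
\end{equation}

\section{Maximal width}\label{sec:max}

\subsection{Merging flavours}\label{sec:merge}

The bounds come from one identity. For positive angles with $\varphi+\psi<\pi$ define
\begin{equation}
b(\varphi,\psi)=\frac1{\cot\varphi+\cot\psi},
\end{equation}
which is positive and increasing in each argument. The addition formula for the cotangent
gives, for all real $y,z$,
\begin{equation}\label{eq:merge}
y^2\cot\varphi+z^2\cot\psi=(y+z)^2\cot(\varphi+\psi)+(y+z)^2\,b(\varphi,\psi)
+(y\cot\varphi-z\cot\psi)^2\,b(\varphi,\psi).
\end{equation}
We apply it to the quadratic form
\begin{equation}
\frac{y^TKy}{\epsilon}=\sum_iy_i^2\cot\varphi_i+\frac A\epsilon\Big(\sum_iy_i\Big)^2 .
\end{equation}
Dropping the last term of eq.~\eqref{eq:merge}, we can replace two flavours $(y,\varphi)$ and
$(z,\psi)$ by a single flavour $(y+z,\varphi+\psi)$. We call this a merger, and we call the
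non-negative term $(y+z)^2b(\varphi,\psi)$ its gain.

After $N-1$ mergers, in any order, what remains is $(\sum_iy_i)^2(\cot\Phi+A/\epsilon)$, where
$\Phi=\sum_i\varphi_i$. Its coefficient is positive, because eq.~\eqref{eq:budget} gives
\begin{equation}
\frac A\epsilon\ge\frac1{\pi-\Phi}>\cot(\pi-\Phi)=-\cot\Phi .
\end{equation}
Any sequence of mergers can be completed to a full one. Therefore
\begin{equation}\label{eq:gains}
y^TKy\ \ge\ \epsilon\times(\hbox{sum of the gains in any sequence of mergers}).
\end{equation}
It also follows that $K$ is strictly positive. If $y^TKy=0$, then $\sum_iy_i$ and all the
$y_i+y_j$ vanish. For $N\ge3$ this forces $y=0$, and for $N=2$ it does so because
$\mu_1+\mu_2>0$.

\subsection{Sum rules}

\subsubsection*{Flavoured mesons}
Let $w=e_i+e_j$, where the $e_i$ are the unit vectors in flavour space. The single merger of
$i$ with $j$ gives $y^TKy\ge\epsilon^2(w\cdot y)^2/(2m_{ij}^2)$. Choosing $y=K^{-1}w$ we find
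$w^TK^{-1}w\le2m_{ij}^2/\epsilon^2$. By eq.~\eqref{eq:C} this is
\begin{equation}\label{eq:sumflav}
\sum_c\rho_{c,ij}=\frac{\epsilon^2}{2m_{ij}^2}\,w^TK^{-1}w\le1 .
\end{equation}

\subsubsection*{The lightest neutral meson}
Take $w=e_1+e_2$, $z=e_1-e_2$ and $p_c=(w\cdot u^c)^2$. We have
$(K-m_{12}^2)z=\frac12(\mu_1-\mu_2)w$ and $w\cdot z=0$. Hence $w^T(K-m_{12}^2)^{-1}w=0$, that is
\begin{equation}
\sum_c\frac{p_c}{M_c^2-m_{12}^2}=0 .
\end{equation}
We use this relation to eliminate $p_1$ from $w^TK^{-1}w=\sum_cp_c/M_c^2$. Since
$M_1<m_{12}<M_c$ for $c\ge2$, the result obeys
\begin{equation}\label{eq:elim}
w^TK^{-1}w=\sum_{c\ge2}\frac{p_c\,m_{12}^2}{M_1^2M_c^2}\,
\frac{M_c^2-M_1^2}{M_c^2-m_{12}^2}\ \ge\ \sum_{c\ge2}\frac{p_c\,m_{12}^2}{M_1^2M_c^2}\,.
\end{equation}
For $c\ge2$ we have $M_c^2>\mu_2$. Eq.~\eqref{eq:eigen} and the convexity of $1/x$ then give
\begin{equation}
\sqrt{p_c}=\frac{\kappa_c}{M_c^2-\mu_1}+\frac{\kappa_c}{M_c^2-\mu_2}
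\ge\frac{2\kappa_c}{M_c^2-m_{12}^2}\ge\frac{2\kappa_c}{M_c^2-M_1^2}\,.
\end{equation}
Inserting this in eq.~\eqref{eq:elim} and using eq.~\eqref{eq:sumflav} we obtain
\begin{equation}\label{eq:sumneut}
\sum_{c\ge2}\rho_{c,1}=\sum_{c\ge2}\frac{2\epsilon^2\kappa_c^2}{M_1^2M_c^2(M_c^2-M_1^2)^2}\le1 .
\end{equation}
Eqs.~\eqref{eq:sumflav} and~\eqref{eq:sumneut} are the sum rule~\eqref{eq:main1}.

\subsection{Total width}

The sum rule limits each channel separately, but the number of channels can grow as $N^2$.
We now show that together they count for at most three. Consider the decay of $\eta_n$ with
$n\ge2$, and write $M=M_n$, $\kappa=\kappa_n$, $v=u^n$. By eqs.~\eqref{eq:eigen}
and~\eqref{eq:interlace},
\begin{equation}\label{eq:order}
0<v_1<v_2<\dots<v_n .
\end{equation}

\subsubsection*{Open channels}
Only the first $n$ flavours can appear in a flavoured final state. To see this take $j>n$, so
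that $\mu_j>M^2$. Eq.~\eqref{eq:e2} for the flavours $1,2,j$ gives
$\mu_1>-\mu_2\mu_j/(\mu_2+\mu_j)>-\mu_j/2$. Then
$m_{ij}^2\ge m_{1j}^2>\mu_j/4>M^2/4$, and the channel is closed. Neutral final states
$\eta_a\eta_a$ need $a\le n-1$.

\subsubsection*{Flavoured channels}
We apply eq.~\eqref{eq:gains} to $y=v$, for which $v^TKv=M^2$. We merge flavour $n-1$ with $n$,
then $n-2$ with the result, and so on down to flavour 1. The gains are
\begin{equation}
G_k=(v_k+\dots+v_n)^2\;b(\varphi_k,\varphi_{k+1}+\dots+\varphi_n),\qquad k=1,\dots,n-1,
\end{equation}
and they satisfy $\epsilon\sum_kG_k\le M^2$. The reduced couplings have a similar form:
\begin{equation}
\rho_{n,ij}=\frac{\epsilon\,t_{ij}}{M^2},\qquad t_{ij}\equiv(v_i+v_j)^2\,b(\varphi_i,\varphi_j).
\end{equation}
Clearly $G_{n-1}=t_{n-1,n}$. In appendix~\ref{app:ineq} we show that the
ordering~\eqref{eq:order} implies
\begin{equation}\label{eq:Gk}
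G_k\ge t_{k,k+1}+\sum_{j=k+1}^nt_{kj}\qquad(k\le n-2).
\end{equation}
Summing over $k$ we get
\begin{equation}\label{eq:allflav}
\sum_{i<j\le n}\rho_{n,ij}+\sum_{k=1}^{n-2}\rho_{n,k\,k+1}\le1 .
\end{equation}

\subsubsection*{Neutral channels}
The second sum in eq.~\eqref{eq:allflav} accounts for all neutral channels but the lightest.
Define
\begin{equation}
h(z)=\frac{2\epsilon^2\kappa^2}{M^2\,z\,(M^2-z)^2},
\end{equation}
which decreases for $0<z<M^2/3$. Eq.~\eqref{eq:C} gives $\rho_{n,a}=h(M_a^2)$. For
$i,j\le n$ convexity gives $v_i+v_j\ge2\kappa/(M^2-m_{ij}^2)$, and hence
$\rho_{n,ij}\ge h(m_{ij}^2)$. If a channel with $2\le a\le n-1$ is open, then
$m_{a-1,a}^2<\mu_a<M_a^2<M^2/4$. Therefore
\begin{equation}\label{eq:neutral}
\rho_{n,a}\le\rho_{n,a-1\,a}\,.
\end{equation}
For $a=1$ we use $\rho_{n,1}\le1$, from eq.~\eqref{eq:sumneut}.

\subsubsection*{Sum of the channels}
Each $\pi_{ij}$ has two real components. Eqs.~\eqref{eq:allflav} and~\eqref{eq:neutral} give
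\begin{equation}\label{eq:three}
\sum_{X:\,2m_X<M}\rho_{nX}\ \le\ 2\sum_{i<j\le n}\rho_{n,ij}+\sum_{k=1}^{n-2}\rho_{n,k\,k+1}
+\rho_{n,1}\ \le\ 3 .
\end{equation}
With eq.~\eqref{eq:width}, this is the first inequality in eq.~\eqref{eq:main2}. The second
follows because $m^2\sqrt{1-4m^2/M^2}$ has its maximum $M^2/(6\sqrt3)$ at $m^2=M^2/6$.

We have also shown that $\rho_{nX}\le1$ for every open channel. Thus each partial width obeys
\begin{equation}\label{eq:partial}
\Gamma(\eta_n\to XX)\le\frac{m_X^2\,M\,\beta_X}{32\pi f^2}
\end{equation}
for real $X$, with twice this value for a complex scalar.

\subsection{SM gauge interactions}\label{sec:gauge}

When the quarks carry SM charges, gauge loops add to $V$ terms of the form
$-c\,\Tr(T^aUT^aU^\dagger)$ with $c>0$. These are minimised by any $U$ that commutes with the
generators $T^a$. Quarks in one SM multiplet have equal $\sin\varphi_i$, and hence equal
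$\varphi_i$ by eq.~\eqref{eq:budget}. The vacuum is therefore unchanged.

The new terms are even in $\Pi$ and do not involve the SM singlets. They generate no cubic
vertex, and they raise the masses of the SM-charged mesons. For a singlet $\eta_n$ the
components $v_i$ are constant on each SM multiplet, so its coupling to a charged meson depends
only on the species of the constituents and is also unchanged. Gauge interactions can thus
only lower $\rho_{nX}$ or close a channel. Eqs.~\eqref{eq:three}, \eqref{eq:partial}
and~\eqref{eq:main2} remain valid for the decays of SM singlets.

\section{Models with a large width}\label{sec:models}

In the first two examples the $\eta'$ is decoupled and the two lightest quarks are degenerate.
The three lightest mesons then form a stable triplet of mass $m$. Appendix~\ref{app:vac} shows
that the solutions given below are global minima.

\subsection{Three flavours}

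For any $M>2m$ choose
\begin{equation}
\theta=\pi,\qquad\chi_1=\chi_2=m\sqrt{m^2+3M^2},\qquad\chi_3=\frac{m^2+3M^2}2 .
\end{equation}
The Dashen equations are solved by $\tan\varphi_{1,2}=\sqrt3M/m$ and
$\varphi_3=\pi-2\varphi_1$. This gives
\begin{equation}
\epsilon=\sqrt3\,mM,\qquad\mu_1=\mu_2=m^2,\qquad\mu_3=\frac{3M^2-m^2}2 .
\end{equation}
The state $v=(1,1,-2)/\sqrt6$ has squared mass $(\mu_1+2\mu_3)/3=M^2$. Its coupling to each
member of the triplet is $C=\epsilon/(\sqrt3f)=mM/f$, so $\rho=1$ and
\begin{equation}
\Gamma=\frac{3\,m^2M}{32\pi f^2}\sqrt{1-\frac{4m^2}{M^2}}\,.
\end{equation}
Eq.~\eqref{eq:main1} and the first inequality in eq.~\eqref{eq:main2} are thus equalities for
every $m/M$. The absolute maximum is reached at $M^2=6m^2$, where the quark mass ratio is
$m_{{\cal Q}_3}/m_{{\cal Q}_1}=\sqrt{19}/2\approx2.2$.

The flavoured sum rule can also be evaluated for arbitrary masses and $\theta$. For
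$A\to\infty$ the matrix $K$ acts on traceless vectors, where
$w^TK^{-1}w=(\mu_i+\mu_j)/(\mu_1\mu_2+\mu_2\mu_3+\mu_3\mu_1)$. Eq.~\eqref{eq:e2} then gives
\begin{equation}\label{eq:SU3}
\sum_c\rho_{c,ij}=\frac{S}{S+\sin\theta},\qquad S=\sin\varphi_1\sin\varphi_2\sin\varphi_3 .
\end{equation}
All three flavoured mesons saturate the sum rule throughout the CP-violating phase at
$\theta=\pi$. Near saturation one needs only $\pi-\theta\ll S$, where $S\approx0.42$ at the
point of maximal width and $S\simeq2m/(\sqrt3M)$ for $m\ll M$. Taking $\theta$ slightly below
$\pi$, which removes the vacuum degeneracy, therefore changes the width only slightly.

\subsection{Dark Matter stable by species number}

The reference model of~\cite{RSTV} has a colour triplet $U$ and two singlets $N_{1,2}$, which
we take degenerate. At $\theta=\pi$ the vacuum is $\varphi_U=2\omega$,
$\varphi_N=\pi/2-3\omega$, with
\begin{equation}
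\frac{m_U}{m_N}=\frac{\cos3\omega}{\sin2\omega},\qquad m^2=\epsilon\tan3\omega,\qquad
M^2=\frac\epsilon5\,(3\tan3\omega+2\cot2\omega).
\end{equation}
Here $M$ is the mass of the singlet that couples to gluons. Its components along $N_{1,2}$ are
$\sqrt{3/10}$, so $C^2=3\epsilon^2/(5f^2)$ and
\begin{equation}\label{eq:UNN}
\rho=\frac{3}{\tan3\omega\,(3\tan3\omega+2\cot2\omega)}\,.
\end{equation}
This tends to 1 as $m/M\to0$. Table~\ref{tab} evaluates the width for the parameters
of~\cite{RSTV}. It reaches $11.9\GeV$, against an absolute maximum of $13.5\GeV$. The estimate
of~\cite{RSTV} for $\theta=1$, summed over the triplet, is at most $0.43\GeV$.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c||c|c|c|}
\hline
$\omega$ & $m_U/m_N$ & $m$ & $\rho$ & $\Gamma$ at $\theta=\pi$ & bound at this $m$ &
estimate of~\cite{RSTV}\\ \hline
$\pi/60$ & 9.4 & 151 & 0.97 & 5.0 & 5.2 & 0.04\\
$\pi/30$ & 4.6 & 297 & 0.89 & 11.9 & 13.4 & 0.36\\
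$\pi/24$ & 3.6 & 366 & 0.83 & 6.1 & 7.3 & 0.30\\ \hline
\end{tabular}
\caption{\label{tab}\em Width into the DM triplet in the model $U\oplus N_1\oplus N_2$, from
eq.~\eqref{eq:UNN}, for $M=750\GeV$ and $f=300\GeV$. Masses and widths are in GeV. The last
column is $\frac32\,r^4\sqrt{1-r^2}\GeV$ with $r=2m/M$, which is the estimate
of~\cite{RSTV} for $\theta=1$, $\NTC=3$, summed over the triplet.}
\end{table}

The inequality $\epsilon\le\chi_N$ invoked in~\cite{RSTV} is correct, but a light pion does not
need an equally light quark. The pion mass is $m^2=\chi_N\cos\varphi_N$, which becomes small as
$\varphi_N\to\pi/2$ (see also~\cite{Smilga,DM16}), while $\epsilon=\chi_N\sin\varphi_N$ does not.
The bounds of section~\ref{sec:max} say exactly how far this effect can go. The separate limit
on the width that~\cite{RSTV} derived from searches for invisible decays is not affected.

\subsection{More light flavours}

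Suppose that the $k\ge3$ lightest quarks are degenerate, with pions of mass $m$.
Eq.~\eqref{eq:budget} gives $\epsilon\le m^2\tan(\pi/k)$, and a singlet of $\SU(k)$ has
$v_1^2\le1/k$. Its width into the $k^2-1$ pions is then bounded by
\begin{equation}
\Gamma\le\frac{k^2-1}{k}\tan^2\!\Big(\frac\pi k\Big)\,\frac{m^4\beta}{16\pi f^2M}\,.
\end{equation}
This scales as $m^4$ and falls as $1/k$ at large $k$. It explains, for every $\theta$, the
observation of~\cite{RSTV} that extra light flavours do not help. Among degenerate multiplets,
the $m^2$ scaling needs exactly two light flavours.

\section{Phenomenology of techni-pion Dark Matter}\label{sec:DM}

\subsection{Annihilation}

Let DM be an SM-neutral $\pi_{ij}$ of mass $m$, and let the neutral mesons couple to gluons
through $-(\alpha_3/4\pi f)\sum_cc_G^{(c)}\eta_c\,G^a_{\mu\nu}\tilde G^{a\mu\nu}$. We extend the
$s$-channel cross section of~\cite{RSTV} to several mediators. For each real component, at zero
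velocity and away from the poles,
\begin{equation}
\sigma v=\frac{\alpha_3^2m^2}{\pi^3f^2}
\left|\sum_c\frac{C_{c,ij}\,c_G^{(c)}}{M_c^2-4m^2}\right|^2
\le\frac{\alpha_3^2m^4}{\pi^3f^4}\sum_c\frac{\big(c_G^{(c)}\big)^2M_c^2}{(M_c^2-4m^2)^2}\,.
\end{equation}
The inequality follows from Cauchy--Schwarz and eq.~\eqref{eq:sumflav}, and it includes all
interference terms. Its right side contains only masses, $f$ and anomaly coefficients. Where
this process sets the relic abundance, the bound tells whether any value of $\theta$ could give
a large enough cross section. The model $U\oplus N_1\oplus N_2$ reaches the fraction $\rho$ of
the bound given by eq.~\eqref{eq:UNN}.

\subsection{Self-interactions}

\subsubsection*{Resonant scattering}
In the scenario of~\cite{GLZ,GLMZ} a neutral meson lies just above the DM threshold, at
$M=2m+mv_R^2/4$ with $v_R\ll1$. Then $\beta\simeq v_R/2$, and to leading order in $v_R$
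eq.~\eqref{eq:partial} becomes
\begin{equation}
\frac{\Gamma(\eta\to XX)}{m\,v_R}\le\frac{m^2}{32\pi f^2}\,.
\end{equation}
This limits the width that enters the Breit--Wigner cross section in every model of that type,
whether DM is flavoured or neutral.

\subsubsection*{Scattering of identical flavoured pions}
The sum rule has a direct physical meaning. Consider $\pi_{ij}\pi_{ij}\to\pi_{ij}\pi_{ij}$.
Restricted to this field, eq.~\eqref{eq:L} is the ordinary two-flavour Lagrangian with pion mass
$m=m_{ij}$, so the contact term is Weinberg's~\cite{Weinberg}. Adding the exchange of neutral
mesons gives
\begin{equation}
{\cal A}=\frac{2m^2-s}{f^2}+\sum_cC_{c,ij}^2\left(\frac1{M_c^2-t}+\frac1{M_c^2-u}\right).
\end{equation}
At threshold $s=4m^2$ and $t=u=0$, so that
\begin{equation}
{\cal A}=-\frac{2m^2}{f^2}\Big(1-\sum_c\rho_{c,ij}\Big)\le0,\qquad
\sigma=\frac{m^2}{32\pi f^4}\Big(1-\sum_c\rho_{c,ij}\Big)^2 .
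\end{equation}
The attraction induced by $\theta$ can cancel the contact repulsion but cannot overcome it.
At fixed $m$ and $f$, the cross section never exceeds its $\theta=0$ value.

For three flavours, eq.~\eqref{eq:SU3} gives a suppression factor
$\sin^2\theta/(S+\sin\theta)^2$. If DM is an asymmetric population of one flavoured pion, its
leading self-scattering at threshold therefore vanishes throughout the CP-violating phase at
$\theta=\pi$.

\section{Conclusions}\label{sec:end}

The vacuum angles of a confining theory add up to at most $\pi$. We have shown that this fact
bounds the CP-violating decays of its mesons in terms of physical masses and $f$ alone. Each
channel obeys $C^2\le m^2M^2/f^2$, and all channels together count for at most three. The
resulting maximal width is
\[
\frac\Gamma M=\frac{1}{64\sqrt3\,\pi}\,\frac{M^2}{f^2}\approx2.9\times10^{-3}\,\frac{M^2}{f^2}.
\]
It is attained by three flavours at $\theta=\pi$, with quark masses in the ratio
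$2:2:\sqrt{19}$. The DM model of~\cite{RSTV} comes close to it.

The bounds are exact for the tree amplitudes of eq.~\eqref{eq:L}. We have not computed higher
orders of the chiral expansion, and a finite $\eta'$ mass is described reliably by that
Lagrangian only at large $\NTC$. Whether the sign of the threshold amplitude survives at the
next order, where its leading term vanishes, remains open.

\appendix

\section{The vacuum}\label{app:vac}

The vacuum of eq.~\eqref{eq:L} is discussed in~\cite{WDV,DRVY}. For completeness we derive the
two properties that we use. We minimise $V$ over pairs $(U,\bar\theta)$ with
$e^{i\bar\theta}\det U=e^{i\theta}$. For $A=\infty$ the same steps apply, with $\bar\theta=0$
and $\epsilon$ a Lagrange multiplier.

\subsubsection*{The bound on the angles}
Stationarity under $U\to Ue^{iY}$, $\bar\theta\to\bar\theta-\Tr Y$ requires
$\chi U=H+i\epsilon$, with $H$ Hermitian and $\epsilon=A\bar\theta$. Then
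$\chi^2=(\chi U)(\chi U)^\dagger=H^2+\epsilon^2$, so $H$ commutes with $\chi$. Hence $U$ commutes
with $\chi$ and can be diagonalised by a flavour rotation, which gives eq.~\eqref{eq:dashen}.

For $\epsilon>0$ we can take $0<\varphi_i<\pi$. The sum $\Theta=\sum_i\varphi_i+\bar\theta$ is
positive and equals $\theta$ modulo $2\pi$. Suppose that $\Theta>\pi$, and choose
$\Theta'=\Theta$ modulo $2\pi$ with $|\Theta'|\le\pi$. Multiplying $\bar\theta$ and all the
$\varphi_i$ by $\Theta'/\Theta$ preserves the constraint and lowers $V$, which is impossible at
a global minimum. Thus $\Theta\le\pi$. Choosing $\theta=\Theta$ gives eq.~\eqref{eq:budget}.

\subsubsection*{Two degenerate light quarks}
Let $N\ge3$, $\chi_1=\chi_2\le\chi_k$ for all $k$, and $\theta=\pi$. We measure the energy from
its value at $U=1$, $\bar\theta=0$, in units of $f^2/2$. A stationary point with $\epsilon=0$ has
some $\varphi_i=\pi$, and so its energy is at least $2\chi_1$. The configuration
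$\varphi_{1,2}=\pi/2-\delta$, $\varphi_3=2\delta$, with the other angles zero, has energy
$2\chi_1(1-\sin\delta)+{\cal O}(\delta^2)$. This is lower for small $\delta>0$, so the vacuum has
$\epsilon\ne0$.

Take $\epsilon>0$ and suppose that some $\varphi_k\ge\pi/2$. Pick $l\in\{1,2\}$ with $l\neq k$.
Since $\sin\varphi_k\le\sin\varphi_l$, we would have $\varphi_k+\varphi_l\ge\pi$, contrary to
eq.~\eqref{eq:budget}. All the angles are therefore acute, and
$\sum_i\arcsin(\epsilon/\chi_i)+\epsilon/A=\pi$. The left side increases with $\epsilon$. The
acute solution is thus unique, and it is the vacuum up to CP.

\section{Inequality for the gains}\label{app:ineq}

We prove eq.~\eqref{eq:Gk}. Let $p=n-k\ge2$, and write
\[
B=b(\varphi_k,\varphi_{k+1}+\dots+\varphi_n),\qquad B_j=b(\varphi_k,\varphi_j)\le B
\quad(k<j\le n).
\]

\subsubsection*{The case $p\ge3$}
With $j,l$ running from $k+1$ to $n$, the ordering~\eqref{eq:order} gives
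\begin{equation}
\Big(v_k+\sum_jv_j\Big)^2-\sum_j(v_k+v_j)^2=2\sum_{j<l}v_jv_l-(p-1)v_k^2
\ge(p-1)^2v_{k+1}^2\ge(v_k+v_{k+1})^2 .
\end{equation}
Multiplying by $B$ and using $B\ge B_j$ gives eq.~\eqref{eq:Gk}.

\subsubsection*{The case $p=2$}
We have to show that
\begin{equation}
(v_k+v_{k+1}+v_{k+2})^2B\ge2(v_k+v_{k+1})^2B_{k+1}+(v_k+v_{k+2})^2B_{k+2}\,.
\end{equation}
The difference between the two sides increases with $v_{k+2}$, because $B\ge B_{k+2}$. We may
therefore lower $v_{k+2}$ to $v_{k+1}$. Since $v_k+2v_{k+1}\ge\frac32(v_k+v_{k+1})$, it is then
enough to prove that $(2B_{k+1}+B_{k+2})/B\le9/4$.

Let $x\le y\le z$ be the cotangents of $\varphi_k,\varphi_{k+1},\varphi_{k+2}$. Both $y$ and $z$
are positive, because only $\mu_1$ can fail to be. Set $q=yz/(y+z)$. Then
$\cot(\varphi_{k+1}+\varphi_{k+2})=q-1/(y+z)$, so that $0<1/B<x+q$ and
\begin{equation}
\frac{2B_{k+1}+B_{k+2}}{B}\le2\,\frac{x+q}{x+y}+\frac{x+q}{x+z}\,.
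\end{equation}
As $q<y\le z$, the right side increases with $x$. At the largest allowed value, $x=y$, it equals
\begin{equation}
\frac{(y+2z)(2y+z)}{(y+z)^2}\le\frac94\,,
\end{equation}
by the inequality between the geometric and arithmetic means. This completes the proof.

\end{document}
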